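\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Rk}[Lem]{Remark}
\newtheorem{Def}[Lem]{Definition}

\newcommand{\JS}{\mathcal{Z}}
\newcommand{\OI}{\mathcal{O}_\infty}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dR}{\dim^{\mathrm c}_{\mathrm{Rok}}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\scd}{scd}
\DeclareMathOperator{\kd}{kd}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Commuting Rokhlin towers and cohomological dimension]{The compact groups that act on the Jiang--Su algebra with finite Rokhlin dimension with commuting towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
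Let $G$ be a second countable compact group and let $\JS$ be the Jiang--Su algebra. We prove that $G$ acts on $\JS$, or on the Cuntz algebra $\OI$, with finite Rokhlin dimension with commuting towers if and only if $G$ is profinite and has finite cohomological dimension. We also obtain the corresponding classification for UHF algebras of infinite type and their tensor products with $\OI$. Necessity is deduced from a theorem in topology: a uniform nilpotence bound in the equivariant complex $K$-theory of $G$ forces a bound on its cohomological dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $\JS$ be the Jiang--Su algebra and let $\OI$ be the Cuntz algebra on infinitely many generators. Let $S$ be a set of primes, possibly empty, and put $\Lambda=\Zb[S^{-1}]$. We write $D_S$ for $\JS$ when $S$ is empty, and otherwise for the UHF algebra of infinite type with $K_0(D_S)=\Lambda$. The algebras $D_S$ and $\OI\otimes D_S$, together with $\mathcal O_2$, are all of the strongly self-absorbing $C^*$-algebras that satisfy the universal coefficient theorem (UCT) \cite{TWW}.

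Let $\alpha$ be an action of a second countable compact group $G$ on a unital separable $C^*$-algebra $A$. Its \emph{Rokhlin dimension with commuting towers}, $\dR(\alpha)$, was introduced by Hirshberg, Winter, and Zacharias \cite{HWZ} for finite groups and by Gardella \cite{Gar} in general (see Definition \ref{rok}). Finiteness of $\dR(\alpha)$ is a noncommutative form of freeness, and it allows many structural properties of $A$ to pass to the crossed product \cite{GHS}.

We recall what is known about the existence of such actions. Every $G$ acts on $\mathcal O_2$ with $\dR(\alpha)=0$ \cite{GarRok}. On the other hand, Hirshberg and Phillips \cite[Thm.~4.6, Cor.~4.8]{HP} prove that no nontrivial compact Lie group, and in particular no nontrivial finite group, acts on $\JS$ or $\OI$ with $\dR(\alpha)<\infty$. They also exclude, for $D_S$ and $\OI\otimes D_S$, the finite groups whose order is not a unit in $\Lambda$. Further obstructions for Lie groups are given in \cite[\S 4]{Gar}, and the possible values of the dimension are studied in \cite{HPvalues}. For actions of the integers, see \cite{Vai}.

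These results leave open the problem of determining which compact groups act on $\JS$ and $\OI$ with finite Rokhlin dimension with commuting towers. To our knowledge, no nontrivial example was known, and no obstruction was known for torsion-free profinite groups. This paper solves the problem, for all of the algebras above. We write $\cd_p$ and $\scd_p$ for the cohomological and strict cohomological $p$-dimensions of a profinite group, and $\cd(G)=\sup_p\cd_p(G)$.

\begin{Thm}\label{m1}
Let $G$ be a second countable compact group and let $D$ be either $D_S$ or $\OI\otimes D_S$. There is an action $\alpha$ of $G$ on $D$ with $\dR(\alpha)<\infty$ if and only if $G$ is profinite and $\sup_{p\notin S}\cd_p(G)<\infty$.

In particular, $G$ has such an action on $\JS$, or on $\OI$, if and only if $G$ is profinite and $\cd(G)<\infty$.
\end{Thm}

Each direction comes with a bound. Since $\scd_p\le\cd_p+1$, the next two results imply Theorem \ref{m1}.

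\begin{Thm}\label{m2}
Let $G$ be a second countable profinite group, and let $d\ge2$ satisfy $\scd_p(G)\le d$ for all $p\notin S$. Then every unital separable $C^*$-algebra $B$ with $B\cong B\otimes D_S$ has a $G$-action $\alpha$ with $\dR(\alpha)\le d$.
\end{Thm}

\begin{Thm}\label{m3}
Let $A$ be a unital separable $C^*$-algebra with $(K_0(A),[1])\cong(\Lambda,1)$ and $K_1(A)=0$. If a second countable compact group $G$ has an action $\alpha$ on $A$ with $\dR(\alpha)\le d$, then $G$ is profinite and
\[\cd_p(G)\le 2^{d+1}-2\quad\text{for all }p\notin S.\]
If, in addition, $p>d$, then $\cd_p(G)\le 2d$.
\end{Thm}

For example, the $p$-adic integers $\Zb_p$ act on $\JS$ with $\dR(\alpha)=2$, and no smaller value occurs. The torsion-free group $\Zb_p^{\mathbb N}$ has no action of finite dimension on $\JS$. It does have an action with the $X$-Rokhlin property of \cite{HP}, so that \cite[Question 5.2]{Gar} has a negative answer even for $\JS$ (Corollary \ref{xrok}).

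The main part of Theorem \ref{m3} does not involve operator algebras. Let $E_mG$ be the join of $m+1$ copies of $G$.

\begin{Def}\label{kd}
We write $\kd_\Lambda(G)\le d$ if the following holds. For every compact metrizable $G$-space $Y$, every class $\xi\in K_G^0(Y)$ whose image in $K^0(Y)$ is zero, and every $m\ge0$, the image of $\xi^{d+1}$ in $K^0(Y\times_GE_mG)\otimes\Lambda$ is zero.
\end{Def}

\begin{Thm}\label{m4}
Let $G$ be a second countable compact group with $\kd_\Lambda(G)\le d$. Then $G$ is profinite, and for $p\notin S$ we have $\cd_p(G)\le2^{d+1}-2$. If, in addition, $p>d$, then $\cd_p(G)\le2d$.
\end{Thm}

Finite cohomological dimension is the usual hypothesis in descent and nilpotence theorems for profinite groups (e.g.\ \cite{Tho,CM}). Theorem \ref{m4} goes in the opposite direction. For ordinary cohomology with twisted coefficients, such a converse is classical for discrete groups: one takes powers of the Berstein class (see \cite{DR}). That argument does not apply to a periodic theory, because a space can have trivial reduced $K$-theory and nontrivial mod $p$ cohomology. We use instead an unstable operation, the total Chern class, to turn a relation in $K$-theory into a relation $x^\mu=0$ in cohomology. We then apply this relation to a fiber product of copies of the Hopf bundle, indexed by a finite quotient of $G$. As the quotient grows, the reduced homology of the fiber becomes acyclic for $G$, and this bounds the cohomological dimension.

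We point out which ingredients are already known in some form. The idea of obstructing commuting towers by nilpotence in equivariant $K$-theory, in the manner of Atiyah and Segal \cite{AS}, is due to Hirshberg and Phillips \cite{HP}, and Section \ref{nilp} adapts it to coefficients in a $G$-space. Null-homotopic equivariant maps between free $\Zb/p^k$-spaces go back to unpublished work of Bestvina and Edwards on $p$-adic actions. Such maps are used by Chirvasitu and D\k{a}browski \cite{CD} to disprove a Borsuk--Ulam conjecture of Baum, D\k{a}browski, and Hajac. Lemma \ref{phi} is a matrix-valued version, for a general profinite group. The inductive limit in Section \ref{constr} is made simple by point evaluations, as in Goodearl's construction \cite{Goo}.

Our two bounds do not match: one is linear and the other is exponential. We do not know if the exponential bound is needed at the primes $p\le d$, and we do not determine the least value of $\dR(\alpha)$ for a general group.

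The paper is arranged as follows. Section \ref{prelim} fixes notation and recalls the results that we quote. Section \ref{nilp} shows that Theorem \ref{m3} follows from Theorem \ref{m4}. Section \ref{prof} reduces Theorem \ref{m4} to torsion-free pro-$p$ groups, Section \ref{hyper} contains two homological lemmas, and Section \ref{finite} completes the proof. Section \ref{joins} constructs equivariant maps out of joins, and Section \ref{constr} uses them to prove Theorem \ref{m2}. Section \ref{examples} gives examples.

\section{Notation, Conventions, and Preliminaries}\label{prelim}

All compact groups are second countable and all compact spaces are metrizable. Cohomology of compact spaces is \v Cech cohomology, so that it takes inverse limits to direct limits. We write $K$ and $K_G$ for $K^0$ and $K^0_G$, and we refer to \cite{Phi} for the equivariant $K$-theory of $C^*$-algebras. Tensor products of $C^*$-algebras are minimal. An \emph{$S$-number} is a positive integer whose prime factors all lie in $S$.

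The points of $E_mG$ are written as $\sum_{i=0}^m t_ig_i$, with $t_i\ge0$ and $\sum t_i=1$. The group $G$ acts freely by left translation, and $E_{m+1}G=E_mG*G$. If $G=\lim G_j$, then $E_mG=\lim E_mG_j$. If $G$ is a Lie group, then $E_mG$ is $(m-1)$-connected, and if $G$ is finite, it is an $m$-dimensional simplicial complex. For a compact $G$-space $Y$, the orbit space of $Y\times E_mG$ is denoted by $Y\times_GE_mG$, and there is a ring isomorphism $K_G(Y\times E_mG)\cong K(Y\times_GE_mG)$.

Given an action $\alpha$ on $A$, let $\ell^\infty_\alpha(A)$ be the algebra of bounded sequences in $A$ on which $G$ acts continuously, and let $A_{\infty,\alpha}$ be its quotient by the null sequences. We regard $A$ as the subalgebra of constant sequences.

\begin{Def}[{\cite[Def.~3.2]{Gar}}]\label{rok}
We have $\dR(\alpha)\le d$ if there are equivariant completely positive contractive order zero maps
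\[\varphi_0,\dots,\varphi_d\colon C(G)\to A_{\infty,\alpha}\cap A'\]
with commuting ranges, such that $\sum_j\varphi_j(1)=1$.
\end{Def}

We use only the following known reformulation (compare \cite{HP,GHS}).

\begin{Lem}\label{join}
We have $\dR(\alpha)\le d$ if and only if there is a unital equivariant $*$-homomorphism $\psi\colon C(E_dG)\to A_{\infty,\alpha}\cap A'$.
\end{Lem}
\begin{proof}
By \cite{WZ} and \cite[\S2.3]{Gar}, equivariant contractive order zero maps out of $C(G)$ correspond to equivariant $*$-homomorphisms out of $C_0((0,1]\times G)$. Thus, $d+1$ such maps with commuting ranges amount to a unital equivariant $*$-homomorphism out of the functions on a product of $d+1$ cones on $G$. The relation $\sum_j\varphi_j(1)=1$ says that it factors through the subspace $\sum t_j=1$, which is $E_dG$.
\end{proof}

Now let $G$ be profinite. We write $\Map_c(G,N)$ for the locally constant functions $G\to N$, and $H^s(G;N)$ for continuous cohomology with coefficients in a discrete module. The following facts are in \cite[I.2, I.3]{Ser}. The group $H^s(G;N)$ is the direct limit of the groups $H^s(G/U;N^U)$, over the open normal subgroups $U$, and it is torsion for $s>0$. We have $\cd_p(G)\le n$ if and only if $H^s(G;N)=0$ for all $s>n$ and all discrete $\Fp[G]$-modules $N$. We have $\scd_p(G)\le n$ if and only if the $p$-primary part of $H^s(G;N)$ vanishes for all $s>n$ and all discrete $G$-modules $N$. Also, $\scd_p(G)\le\cd_p(G)+1$, and $\cd_p(G)=\cd_p(H)$ for a Sylow pro-$p$ subgroup $H$.

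A free action of a profinite group on a profinite space $Z$ has a continuous section, so that $Z\cong G\times(Z/G)$ \cite[\S5.6]{RZ}. In particular, $G\to G/H$ has a continuous section for every closed subgroup $H$.

Finally, we need two results about $C^*$-algebras. The first is a special case of the classification theorem, which is the work of many authors; see \cite{CGSTW} for the statement and its history.

\begin{Thm}\label{class}
Let $A$ be a unital, separable, simple, nuclear, $\JS$-stable $C^*$-algebra that satisfies the UCT and has exactly one tracial state. If $(K_0(A),[1])\cong(\Lambda,1)$ and $K_1(A)=0$, then $A\cong D_S$.
\end{Thm}

\begin{Lem}[{\cite[Thm.~2.1]{Ror}}]\label{leb}
There is a unital embedding $C([0,1])\to\JS$ under which the trace of $\JS$ restricts to Lebesgue measure.
\end{Lem}

\section{Commuting towers and nilpotence in $K$-theory}\label{nilp}

Throughout this section, $A$, $\alpha$, and $d$ are as in Theorem \ref{m3}, and $Y$ is a compact $G$-space.

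\begin{Lem}\label{transfer}
If $\eta\in K_G(Y)$ maps to zero in $K_G(Y\times E_dG)$, then $\eta$ maps to zero in $K(Y\times_GE_mG)\otimes\Lambda$ for every $m$.
\end{Lem}
\begin{proof}
Let $B=C(Y)\otimes A$, with the diagonal action $\beta$. The map $\psi$ of Lemma \ref{join} shows that the composition $C(Y)\to B\to B_{\infty,\beta}$ factors equivariantly through $C(Y\times E_dG)$. Thus, $\eta$ maps to zero in $K_0^G(B_{\infty,\beta})$.

The map $K_0^G(B)\to K_0^G(B_{\infty,\beta})$ is injective. Indeed, suppose that two invariant projections over $B$ have the same class over $B_{\infty,\beta}$. After adding the same trivial projection to both, we have a finite-dimensional representation $V$, invariant projections $e,f\in\mathrm{End}(V)\otimes B$, and an invariant element $v\in\mathrm{End}(V)\otimes B_{\infty,\beta}$ with $v^*v=e$ and $vv^*=f$. Lift $v$ to $\mathrm{End}(V)\otimes\ell^\infty_\beta(B)$ and average over $G$. This gives invariant elements $v_k$ with $v_k^*v_k\to e$ and $v_kv_k^*\to f$. Hence, $e$ and $f$ are equivalent in $(\mathrm{End}(V)\otimes B)^G$.

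Therefore, $\eta$ maps to zero in $K_0^G(B)$, and so also in $K_0^G(C(Y\times E_mG)\otimes A)$. It remains to show that the map
\[K_G^*(Z)\to K^G_*(C_0(Z)\otimes A),\]
induced by the unit of $A$, becomes an isomorphism after tensoring with $\Lambda$ when $Z=Y\times E_mG$. Filter $Z$ by the closed subspaces $Y\times E_jG$. By the five lemma, it is enough to treat $Z=Y\times(E_jG\setminus E_{j-1}G)$. The coordinate $g_j$ is an equivariant map from this space to $G$, so that $Z\cong G\times Z'$, with $G$ acting on the first factor only. The map in question is then $K^*(Z')\to K_*(C_0(Z')\otimes A)$, and its target is $K^*(Z')\otimes\Lambda$ by the K\"unneth theorem \cite{Sch}.
\end{proof}

\begin{Lem}\label{cover}
If $\xi\in K_G(Y)$ maps to zero in $K(Y)$, then $\xi^{d+1}$ maps to zero in $K_G(Y\times E_dG)$.
\end{Lem}
\begin{proof}
The closed invariant sets $Z_i=\{t_i\ge1/(d+1)\}$, for $0\le i\le d$, cover $E_dG$. As above, $Z_i\cong G\times Z_i'$. Under the isomorphism $K_G(Y\times Z_i)\cong K(Y\times Z_i')$, the image of $\xi$ is pulled back from $K(Y)$, so it is zero. Thus, $\xi$ lifts to each of the relative groups $K_G(Y\times E_dG,Y\times Z_i)$. The product of these lifts lies in $K_G(Y\times E_dG,Y\times E_dG)=0$.
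\end{proof}

Combining the two lemmas gives the following result, which shows that Theorem \ref{m3} follows from Theorem \ref{m4}.

\begin{Cor}\label{rokkd}
Under the hypotheses of Theorem \ref{m3}, $\kd_\Lambda(G)\le d$.
\end{Cor}

\section{Reduction to torsion-free pro-$p$ groups}\label{prof}

In this section, $G$ is a compact group with $\kd_\Lambda(G)\le d$.

\begin{Lem}\label{isprof}
The group $G$ is profinite.
\end{Lem}
\begin{proof}
Otherwise, the identity component of $G$ is a nontrivial compact connected group, so it contains a nontrivial one-parameter subgroup \cite[Ch.~9]{HM}. Its closure $T$ is a nontrivial compact connected abelian group. Choose a finite-dimensional representation $V$ of $G$ that is nontrivial on $T$, and let $x_1,\dots,x_n\in\widehat T$ be its weights. The group $\widehat T$ is torsion-free, so some $x_i$ is nonzero in $\widehat T\otimes\Qb$.

Since $T$ is an inverse limit of tori, $H^*(E_mT/T;\Qb)$ agrees in degrees less than $m$ with the symmetric algebra on $\widehat T\otimes\Qb$, generated by first Chern classes. Apply Definition \ref{kd} to a point and to $\xi=[V]-n$, pull back along $E_mT/T\to E_mG/G$, and take the Chern character. As $m$ is arbitrary, we obtain
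\[\Bigl(\sum_i(e^{x_i}-1)\Bigr)^{d+1}=0\]
in the power series ring on the rational span of the $x_i$. This ring is a domain, so $\sum_i(e^{x_i}-1)=0$. The quadratic term gives $\sum_ix_i^2=0$, which is impossible for rational linear forms that are not all zero.
\end{proof}

\begin{Lem}\label{sub}
If $H$ is a closed subgroup of $G$, then $\kd_\Lambda(H)\le d$.
\end{Lem}
\begin{proof}
Let $Y$ be a compact $H$-space, and suppose that $\xi\in K_H(Y)$ maps to zero in $K(Y)$. Let $\xi'\in K_G(G\times_HY)$ be the induced class. A continuous section of $G\to G/H$ identifies $G\times_HY$ with $G/H\times Y$, and it identifies the underlying class of $\xi'$ with the pullback of that of $\xi$. Thus, Definition \ref{kd} applies to $\xi'$. Now pull back along $Y\times_HE_mH\to(G\times_HY)\times_GE_mG$.
\end{proof}

The next lemma is where we pass from $K$-theory to ordinary cohomology.

\begin{Lem}\label{chern}
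For each prime $p$, there is an integer $\mu=\mu(p,d)$ with the following property. Let $L$ be a complex line bundle over a compact space $X$, and let $x\in H^2(X;\Fp)$ be the reduction of $c_1(L)$. If $r([L]-1)^{d+1}=0$ in $K(X)$ for some $r\ge1$ prime to $p$, then $x^\mu=0$. Moreover, $1\le\mu\le2^d$, and $\mu=d+1$ if $p>d$.
\end{Lem}
\begin{proof}
Expand $([L]-1)^{d+1}=[V_+]-[V_-]$, where $V_\pm$ is the sum of $\binom{d+1}{j}$ copies of $L^j$, over those $j$ with $(-1)^{d+1-j}=\pm1$. The total Chern class of $V_\pm$, modulo $p$, is $F_\pm(x)$, where
\[F_\pm(t)=\prod_{(-1)^{d+1-j}=\pm1}(1+jt)^{\binom{d+1}{j}}.\]
These polynomials have constant term $1$ and degree at most $2^d$.

We claim that $F_+\ne F_-$ in $\Fp[t]$. For $0<a<p$, the exponent of $1+at$ in $F_+/F_-$ is the coefficient of $z^a$ in the element $(z-1)^{d+1}$ of $\Zb[z]/(z^p-1)$. If all of these coefficients were zero, then this element would be a constant. But it vanishes at $z=1$ and not at $z=e^{2\pi i/p}$. This proves the claim.

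Write $F_+-F_-=ut^\mu+(\text{higher terms})$ in $\Fp[t]$, with $u\ne0$. Then $1\le\mu\le2^d$, and $F_+^r-F_-^r=rut^\mu+(\text{higher terms})$. The hypothesis gives $F_+(x)^r=F_-(x)^r$, and the component of degree $2\mu$ gives $x^\mu=0$.

Finally, $\sum_j(-1)^{d+1-j}\binom{d+1}{j}j^n$ is zero for $n\le d$ and is $(d+1)!$ for $n=d+1$. Taking the logarithm of $F_+/F_-$ over $\Qb$, we find that the lowest term of $F_+-F_-$ in $\Zb[t]$ is $(-1)^dd!\,t^{d+1}$. Thus, $\mu=d+1$ if $p>d$.
\end{proof}

\begin{Cor}\label{line}
Let $p\notin S$. Let $L$ be an equivariant line bundle over a compact $G$-space $Y$, such that the underlying line bundle is trivial. Then $c_1(L)^\mu=0$ in $H^{2\mu}(Y\times_GE_mG;\Fp)$ for every $m$.
\end{Cor}
\begin{proof}
Apply Definition \ref{kd} to $\xi=[L]-1$, and note that $S$-numbers are prime to $p$.
\end{proof}

\begin{Cor}\label{tf}
If $p\notin S$, then $G$ has no element of order $p$.
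\end{Cor}
\begin{proof}
By Lemma \ref{sub}, we may suppose that $G$ is cyclic of order $p$. The first Chern class of a nontrivial character is not nilpotent in $H^*(BG;\Fp)$. This contradicts Corollary \ref{line}, with $Y$ a point and $m>2\mu$.
\end{proof}

\section{Hypercohomology and exterior powers}\label{hyper}

In this section, $G$ is profinite and a \emph{complex} is a chain complex $J$ of discrete $\Fp[G]$-modules with $J_t=0$ for $t<0$. Let $C^s(G;N)=\Map_c(G^s,N)$ be the continuous cochains, taken to be zero for $s<0$. The functor $C^s(G;-)$ is exact and commutes with direct limits.

\begin{Def}
We let $\HH^i(G;J)$ be the $i$th cohomology group of the total complex whose term in degree $i$ is the product $\prod_{t\ge0}C^{i+t}(G;J_t)$.
\end{Def}

A short exact sequence of complexes gives a long exact sequence of these groups. On bounded complexes, $\HH^i(G;-)$ is ordinary hypercohomology. There, it is a functor on the bounded derived category, and it commutes with direct limits of complexes that are concentrated in a fixed finite range of degrees. For unbounded complexes, we need only the following standard fact.

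\begin{Lem}\label{stair}
If $H^{i+t}(G;H_t(J))=0$ for all $t$, then $\HH^i(G;J)=0$.
\end{Lem}
\begin{proof}
Write $\delta$ for the cochain differential and $\partial$ for that of $J$. Let $c=(c_t)$ be a cocycle whose components below $t$ vanish. Then $\partial c_t=0$, and the class of $c_t$ in $C^{i+t}(G;H_t(J))$ is a cocycle. By hypothesis, $c_t=\delta a\pm\partial b$, where $a\in C^{i+t-1}(G;J_t)$, $\partial a=0$, and $b\in C^{i+t}(G;J_{t+1})$. Subtracting the total coboundary of $a+b$ makes $c_t$ zero and leaves the lower components unchanged. Repeat this for $t=0,1,2,\dots$. Each component is involved in at most two corrections, so the corrections can be summed in the product.
\end{proof}

\begin{Lem}\label{ext}
Suppose that $G$ is torsion-free. For $t\ge1$, $s\ge1$, and any discrete $\Fp[G]$-module $N$,
\[H^s\bigl(G;\textstyle\bigwedge^t\Map_c(G,\Fp)\otimes N\bigr)=0.\]
\end{Lem}
\begin{proof}
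Let $Z\subset G^t$ be the set of tuples with distinct entries. The map
\[f_1\wedge\dots\wedge f_t\mapsto\det(f_i(g_j))\]
identifies $\bigwedge^t\Map_c(G,\Fp)$ with the module of locally constant functions on $G^t$ that vanish outside $Z$ and transform under $\Sigma_t$ by the sign character. This is checked on finite quotients, and it holds also for $p=2$.

For a finite quotient $Q$ of $G$, let $Z_Q\subset Z$ be the set of tuples whose entries are distinct in $Q$. It is compact, open, and invariant under $G\times\Sigma_t$, and every function as above is supported in some $Z_Q$. The action of $G\times\Sigma_t$ on $Z$ is free. Indeed, if $(g,\sigma)$ fixes a tuple, then $g$ permutes a nonempty finite subset of $G$, so $g$ has finite order. Hence, $g=1$, and then $\sigma=1$.

It follows that $Z_Q\cong G\times\Sigma_t\times Z_Q'$ for a profinite space $Z_Q'$. Thus, the functions supported in $Z_Q$ form the coinduced module $\Map_c(G,\Map_c(Z_Q',\Fp))$. Its tensor product with $N$ is again coinduced, so it has no higher cohomology. Now take the direct limit over $Q$.
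\end{proof}

\section{$K$-theory detects finite cohomological dimension}\label{finite}

Fix a prime $p$ and an integer $\mu\ge1$. Let $P=\mathbb{CP}^\mu$, let $S^{2\mu+1}\to P$ be the Hopf bundle, and let $L$ be the tautological line bundle. Let $x\in H^2(P;\Fp)$ be the reduction of $c_1(L)$.

\begin{Def}
Given a finite quotient $Q$ of a profinite group $G$, let
\[Y_Q=\{(z_q)\in(S^{2\mu+1})^Q:\text{all $z_q$ have the same image in $P$}\}.\]
The group $G$ acts on $Y_Q$ by permuting the coordinates, and it acts trivially on $P$. The projection $Y_Q\to P$ is equivariant, with fiber the torus $(S^1)^Q$.
\end{Def}

The pullback of $L$ to $Y_Q$ is an equivariant line bundle. Its underlying line bundle is trivial, since any one of the coordinates $z_q$ is a nowhere vanishing section. Its equivariant Chern class is the pullback of $c_1(L)$.

\begin{Thm}\label{key}
Let $G$ be a torsion-free profinite group and let $m=2\mu+2$. Suppose that, for every finite quotient $Q$ of $G$, the class $x^\mu$ maps to zero in $H^{2\mu}(Y_Q\times_GE_mG;\Fp)$. Then $\cd_p(G)\le2\mu-2$.
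\end{Thm}
\begin{proof}
Let $C_*(-)$ denote singular chains with coefficients in $\Fp$. A surjection $Q'\to Q$ of finite quotients induces an equivariant map $Y_Q\to Y_{Q'}$ over $P$, by repeating coordinates. Thus,
\[C=\varinjlim_Q C_*(Y_Q)\]
is a complex of discrete $G$-modules with a map to $C_*(P)$. Choose a cocycle that represents $x^\mu$, and regard it as a chain map $C_*(P)\to\Fp[2\mu]$, where the target is concentrated in homological degree $2\mu$. For a discrete $\Fp[G]$-module $N$, we obtain maps
\[\rho_i\colon\HH^i(G;C\otimes N)\to\HH^i(G;C_*(P)\otimes N)\to H^{i+2\mu}(G;N).\]
We show that $\rho_i$ is surjective for $i\ge-1$, and that it is zero for all $i$. This implies that $H^s(G;N)=0$ for $s\ge2\mu-1$, as desired.

First, we prove surjectivity. The second map in $\rho_i$ is split surjective, since a fundamental cycle of $P$ gives a section of $C_*(P)\to\Fp[2\mu]$. Thus, it suffices to show that $\HH^i(G;J\otimes N)=0$ for $i\ge-1$, where $J$ is the mapping cone of $C\to C_*(P)$.

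Restricting to the subspaces $\mathbb{CP}^j\subset P$ gives a finite filtration of $J$ by subcomplexes $J^{(j)}$, for $0\le j\le\mu$. The characteristic map $D^{2j}\to\mathbb{CP}^j$ of the top cell lifts to $S^{2\mu+1}$. This lift identifies the pullback of $Y_Q$ with $D^{2j}\times(S^1)^Q$, equivariantly and naturally in $Q$. By excision,
\[H_*(Y_Q|_{\mathbb{CP}^j},Y_Q|_{\mathbb{CP}^{j-1}};\Fp)\cong H_{*-2j}((S^1)^Q;\Fp)\cong\textstyle\bigwedge^{*-2j}\Map(Q,\Fp).\]
The zeroth exterior power maps isomorphically onto $H_*(\mathbb{CP}^j,\mathbb{CP}^{j-1};\Fp)$. Passing to the limit over $Q$, we see that the homology of $J^{(j)}/J^{(j-1)}$ consists of the modules
\[\textstyle\bigwedge^t\Map_c(G,\Fp)\quad\text{in degree }2j+t+1,\qquad t\ge1.\]
All of these degrees are at least $2$. Lemmas \ref{ext} and \ref{stair} therefore give
\[\HH^i(G;(J^{(j)}/J^{(j-1)})\otimes N)=0\quad\text{for }i\ge-1.\]
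Induction on $j$ gives the same vanishing for $J$.

Now we prove that $\rho_i=0$. Fix $Q$. The space $Y_Q\times_GE_mG$ is the inverse limit of the spaces $Y_Q\times_{Q'}E_mQ'$, over the finite quotients $Q'$ that surject onto $Q$. Hence, $x^\mu$ vanishes on one of these spaces. Since $E_mQ'$ is $(2\mu+1)$-connected, $x^\mu$ is zero in the Borel cohomology group
\[H^{2\mu}_{Q'}(Y_Q;\Fp)=\Hom_{D(\Fp[Q'])}(C_*(Y_Q),\Fp[2\mu]).\]

Let $\tau$ denote the truncation that discards homology above degree $2\mu$: it replaces the term in degree $2\mu$ by its quotient by the boundaries, and the higher terms by zero. The chain map $C_*(Y_Q)\to\Fp[2\mu]$ factors through $\tau C_*(Y_Q)$. In the derived category, maps into $\Fp[2\mu]$ are unchanged when $\tau$ is applied to the source. Thus, $\tau C_*(Y_Q)\to\Fp[2\mu]$ is zero in the bounded derived category of $\Fp[Q']$-modules, and so also in that of discrete $\Fp[G]$-modules. Consequently,
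\[\HH^i(G;\tau C_*(Y_Q)\otimes N)\to H^{i+2\mu}(G;N)\]
is zero for every $Q$. The map $\rho_i$ factors through
\[\HH^i(G;\tau C\otimes N)=\varinjlim_Q\HH^i(G;\tau C_*(Y_Q)\otimes N),\]
so it is zero.
\end{proof}

\begin{proof}[Proof of Theorems \ref{m4} and \ref{m3}]
Suppose that $\kd_\Lambda(G)\le d$ and $p\notin S$. By Lemma \ref{isprof}, $G$ is profinite. Let $H$ be a Sylow pro-$p$ subgroup. By Lemma \ref{sub} and Corollary \ref{tf}, $\kd_\Lambda(H)\le d$ and $H$ is torsion-free. Corollary \ref{line} shows that $H$ satisfies the hypothesis of Theorem \ref{key}, with $\mu=\mu(p,d)$. Thus,
\[\cd_p(G)=\cd_p(H)\le2\mu(p,d)-2,\]
and the bounds follow from Lemma \ref{chern}. This proves Theorem \ref{m4}. Theorem \ref{m3} follows by Corollary \ref{rokkd}.
\end{proof}

\section{Equivariant maps out of joins when $\cd_p(G)$ is bounded}\label{joins}

In this section and the next, $G$ is a nontrivial profinite group, $d\ge2$, and $\scd_p(G)\le d$ for all $p\notin S$. All finite quotients are taken to be nontrivial.

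\begin{Def}
For a compact $G$-space $X$, let $W_r(X)$ be the space of unital $*$-homomorphisms $C(X)\to M_r$, with the topology of pointwise convergence. The group $G$ acts on it through $X$, and trivially on $M_r$. Let
\[\Delta\colon X^r\to W_r(X)\]
send $(x_1,\dots,x_r)$ to the map $f\mapsto\mathrm{diag}(f(x_1),\dots,f(x_r))$, and write $\mathrm{ev}_x=\Delta(x,\dots,x)$.
\end{Def}

The map $\Delta$ is equivariant. Every point of $W_r(X)$ is unitarily conjugate to a point in its image, so $W_r(X)$ is path connected if $X$ is. An equivariant map $Z\to W_r(X)$, with $Z$ compact, is the same thing as a unital equivariant $*$-homomorphism $C(X)\to C(Z)\otimes M_r$.

\begin{Lem}\label{phi}
Let $Q$ be a finite quotient of $G$ and let $X=E_dQ$. There is an $S$-number $r$ such that, for every sufficiently large finite quotient $Q'$ of $G$, there is an equivariant map
\[\phi\colon E_{d+1}Q'\to W_r(X).\]
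\end{Lem}
\begin{proof}
We use equivariant obstruction theory \cite[II.3]{tD}. The space $X$ is $(d-1)$-connected, and in particular simply connected. Let $\pi=\pi_d(X)$, and let $o\in H^{d+1}(Q;\pi)$ be the primary obstruction to an equivariant map $EQ\to X$. The group $H^{d+1}(G;\pi)$ is torsion and has no $p$-primary part for $p\notin S$. Thus, there is an $S$-number $r$ such that $ro$ maps to zero in $H^{d+1}(Q';\pi)$ for every sufficiently large $Q'$.

Let $E=E_{d+1}Q'$, a free $Q'$-complex of dimension $d+1$. Choose an equivariant map $f$ from the $d$-skeleton of $E$ to $X$, and let $c$ be its obstruction cocycle. The class of $c$ is pulled back from $o$, so $rc$ is an equivariant coboundary. Hence, by changing $f$ on the $d$-cells, we obtain an equivariant map $f'$ with obstruction cocycle $c-rc$. Define $\phi$ on the $d$-skeleton by
\[\phi=\Delta\circ(f',f,\dots,f),\]
with $r-1$ copies of $f$.

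Fix a base point $x_0\in X$. For $1\le i\le r$, the inclusion of the $i$th factor of $X^r$, followed by $\Delta$, induces a homomorphism $\pi\to\pi_d(W_r(X),\mathrm{ev}_{x_0})$. These $r$ homomorphisms are equal. Indeed, a permutation matrix is joined to the identity by a path of unitaries, and conjugation by any unitary fixes $\mathrm{ev}_{x_0}$. On the boundary of a $(d+1)$-cell $\sigma$, the map $(f',f,\dots,f)$ represents
\[((1-r)c(\sigma),c(\sigma),\dots,c(\sigma))\in\pi^r,\]
and the sum of these entries is zero. Thus, $\phi$ is null-homotopic on $\partial\sigma$. Extend $\phi$ over one $(d+1)$-cell in each orbit, and then over $E$ by equivariance.
\end{proof}

Next we modify $\phi$ so that it is independent of the space variable outside a set of small measure. Let $X'=E_dQ'$, so that $E_{d+1}Q'=X'*Q'$. Let $I=[0,1]^{Q'}$, with $G$ permuting the coordinates, and let $\lambda$ be Lebesgue measure on $I$.

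\begin{Lem}\label{spread}
In the situation of Lemma \ref{phi}, let $\varepsilon>0$. There are an equivariant map $h\colon X'\times I\to W_r(X)$ and an open set $I^\circ\subset I$, with $\lambda(I^\circ)>1-\varepsilon$, such that:
\begin{enumerate}
\item[(a)] for $t\in I^\circ$, the point $h(x',t)$ does not depend on $x'$;
\item[(b)] for every $x\in X$, there is a $t\in I^\circ$ with $h(x',t)=\mathrm{ev}_x$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\delta(t)$ be the difference between the largest and the second largest coordinates of $t$. This is a continuous invariant function on $I$. Where $\delta(t)>0$, let $q(t)\in Q'$ be the position of the largest coordinate; the function $q$ is locally constant and equivariant. The set $\{\delta=0\}$ has measure zero, so we can choose $0<a<1$ such that $I^\circ=\{\delta>a\}$ has measure greater than $1-\varepsilon$.

Let $e\in X'*Q'$ be the identity element of the last join factor. The space $W_r(X)$ is path connected, and the connected finite complex $X$ is a continuous image of an interval. Thus, there is a path $\gamma\colon[a,1]\to W_r(X)$, with $\gamma(a)=\phi(e)$, such that $\gamma((a,1])$ contains $\mathrm{ev}_x$ for every $x\in X$. Define
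\[h(x',t)=\begin{cases}
\phi\bigl((1-\delta(t)/a)\,x'+(\delta(t)/a)\,q(t)\bigr)&\text{if }\delta(t)\le a,\\
q(t)\cdot\gamma(\delta(t))&\text{if }\delta(t)\ge a.
\end{cases}\]
The first formula means $\phi(x')$ when $\delta(t)=0$, and it is continuous there because the weight of $q(t)$ tends to zero. The two formulas agree when $\delta(t)=a$, and both are equivariant. Property (a) is clear. For (b), use the points $t$ whose only nonzero coordinate is at the identity of $Q'$.
\end{proof}

\section{$G$ acts on $D_S$ with $\dR(\alpha)\le d$}\label{constr}

By applying Lemmas \ref{phi} and \ref{spread} repeatedly, we obtain a tower of finite quotients $Q_1\leftarrow Q_2\leftarrow\cdots$ with $G=\lim Q_k$, a sequence of $S$-numbers $r_k$, and equivariant maps
\[h_k\colon X_{k+1}\times I_k\to W_{r_k}(X_k),\qquad X_k=E_dQ_k,\quad I_k=[0,1]^{Q_{k+1}},\]
that satisfy Lemma \ref{spread} with $\varepsilon=2^{-k}$.

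Let $G$ act on $\JS^{\otimes Q_{k+1}}$ by permuting the factors. Lemma \ref{leb} gives a unital equivariant embedding $C(I_k)\subset\JS^{\otimes Q_{k+1}}$, under which the trace restricts to $\lambda$. Let $B_1=D_S$, with the trivial action, and let
\[B_{k+1}=M_{r_k}\otimes\JS^{\otimes Q_{k+1}}\otimes B_k.\]
Since $r_k$ is an $S$-number, every $B_k$ is isomorphic to $D_S$ as a $C^*$-algebra. The map $h_k$ gives a unital equivariant $*$-homomorphism
\[\theta_k\colon C(X_k)\to C(X_{k+1}\times I_k)\otimes M_{r_k}\subset C(X_{k+1})\otimes M_{r_k}\otimes\JS^{\otimes Q_{k+1}}.\]

\begin{Def}
Let $A_k=C(X_k)\otimes B_k$. Let $A$ be the direct limit of the $A_k$ along the maps $\theta_k\otimes\mathrm{id}_{B_k}$, and let $\alpha$ be the induced action on $A$.
\end{Def}

The action $\alpha$ is continuous, since on each $A_k$ it factors through a finite quotient of $G$.

\begin{Lem}\label{simple}
The connecting maps are injective, and $A$ is simple.
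\end{Lem}
\begin{proof}
Let $b\in A_k=C(X_k,B_k)$ be nonzero. The value of its image in $A_{k+1}$ at a point $x'\in X_{k+1}$ is the element
\[t\mapsto(h_k(x',t)\otimes\mathrm{id})(b)\]
of $C(I_k,M_{r_k}\otimes B_k)\subset B_{k+1}$. By Lemma \ref{spread}(b), this function takes the value $1\otimes b(x)$ for every $x\in X_k$, so it is nonzero. Since $B_{k+1}$ is simple, the image of $b$ generates $A_{k+1}$ as an ideal. Every nonzero closed ideal of $A$ meets some $A_k$ nontrivially, so $A$ is simple.
\end{proof}

\begin{Lem}\label{trace}
The algebra $A$ has exactly one tracial state.
\end{Lem}
\begin{proof}
The tracial states of $A_k$ are the products of a probability measure on $X_k$ with the trace of $B_k$. Hence, $A$ has a tracial state, by compactness. The trace on $A_{k+1}$ that is given by a measure $\nu$ restricts to the trace on $A_k$ that is given by the measure
\[f\mapsto\int_{I_k}\int_{X_{k+1}}\mathrm{tr}\bigl(h_k(x',t)(f)\bigr)\,d\nu(x')\,d\lambda(t),\]
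where $\mathrm{tr}$ is the normalized trace. By Lemma \ref{spread}(a), the part of this integral over $I_k^\circ$ does not depend on $\nu$. Thus, the restrictions to $A_k$ of any two tracial states of $A$ differ by at most $2^{1-k}$ in norm. The algebras $A_k$ increase and have dense union, so the two states are equal.
\end{proof}

\begin{Lem}\label{kth}
We have $(K_0(A),[1])\cong(\Lambda,1)$ and $K_1(A)=0$.
\end{Lem}
\begin{proof}
Ignore the action, and fix $x_k\in X_k$. The cube $I_k$ contracts to a point $t$ at which $h_k(x',t)=\mathrm{ev}_{x_k}$ for all $x'$. Thus, $h_k$ is homotopic to this constant map, and the connecting map is homotopic to the composition
\[A_k\to B_k\to B_{k+1}\to A_{k+1},\]
where the first map is evaluation at $x_k$ and the others are the unital inclusions. It follows that the inclusions $B_k\to A_k$ induce an isomorphism $\varinjlim K_*(B_k)\cong K_*(A)$. Each $B_k$ has $(K_0,[1])=(\Lambda,1)$ and $K_1=0$, and a unital map between such algebras induces an isomorphism on $K$-theory.
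\end{proof}

\begin{Lem}\label{dim}
We have $\dR(\alpha)\le d$.
\end{Lem}
\begin{proof}
The natural projections $E_dG\to E_dQ_k=X_k$ present $C(E_dG)$ as the closure of the increasing union of the algebras $C(X_k)$. (These inclusions are not the maps $\theta_k$.) Let $\iota_k\colon C(X_k)\to A_k\subset A$ be the map $f\mapsto f\otimes1$. It is equivariant, and its image commutes with $A_k$.

For $f\in C(X_j)$, let $\psi(f)$ be the class of the sequence $(\iota_k(f))_{k\ge j}$. This sequence is fixed by the kernel of $G\to Q_j$, so it defines an element of $A_{\infty,\alpha}$. This element commutes with every $A_k$, and hence with $A$. Thus, $\psi$ is a unital equivariant contractive $*$-homomorphism on $\bigcup_jC(X_j)$, and it extends to a map $C(E_dG)\to A_{\infty,\alpha}\cap A'$. Now apply Lemma \ref{join}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m2}]
If $G$ is trivial, there is nothing to prove. Otherwise, let $A$ be as above. It is unital, separable, and nuclear, and it satisfies the UCT, since these properties hold for each $A_k$. It has $B_1=D_S$ as a tensor factor, so it is $\JS$-stable. By Lemmas \ref{simple}, \ref{trace}, and \ref{kth}, Theorem \ref{class} applies, and $A\cong D_S$.

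Therefore, $D_S$ has an action $\alpha$ with $\dR(\alpha)\le d$, by Lemma \ref{dim}. If $B\cong B\otimes D_S$, then the map $f\mapsto1\otimes\psi(f)$ shows that $\dR(\mathrm{id}_B\otimes\alpha)\le d$.
\end{proof}

Both $D_S$ and $\OI\otimes D_S$ absorb $D_S$ and have the $K$-theory required in Theorem \ref{m3}. Thus, Theorem \ref{m1} is now proven.

\begin{Rk}
Theorem \ref{m2} and Corollary \ref{rokkd} give the converse of Theorem \ref{m4}. Hence, $\kd_\Lambda(G)$ is finite if and only if $G$ is profinite and $\sup_{p\notin S}\cd_p(G)<\infty$.
\end{Rk}

\section{Examples}\label{examples}

We begin by showing that the bound $d\ge2$ in Theorem \ref{m2} cannot be lowered.

\begin{Lem}\label{two}
Let $A$ be as in Theorem \ref{m3}. Suppose that the profinite group $G$ has a nontrivial closed pro-$p$ subgroup $H$, with $p\notin S$. Then $\dR(\alpha)\ge2$ for every action $\alpha$ of $G$ on $A$.
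\end{Lem}
\begin{proof}
Let $\chi$ be a character of $H$ of order $p$, and let $L$ be the associated equivariant line bundle over $Y=G/H$. The space $Y\times_GE_1G=E_1G/H$ is an inverse limit of finite graphs, so every complex line bundle over it is trivial. If $\dR(\alpha)\le1$, then Lemma \ref{transfer} shows that $r([L]-1)=0$ in $K(E_3G/H)$ for some $S$-number $r$. Hence, $rc_1(L)=0$ in
\[H^2(E_3H/H;\Zb)\cong H^2(H;\Zb)\cong\Hom(H,\Qb/\Zb).\]
But $c_1(L)$ corresponds to $\chi$, which has order $p$.
\end{proof}

\begin{Cor}\label{ex}
Let $D$ be $\JS$ or $\OI$.
\begin{enumerate}
\item[(a)] If $G$ is a nontrivial profinite group with $\cd(G)\le1$, such as $\Zb_p$, $\widehat\Zb$, or a free profinite group of finite rank, then the least value of $\dR(\alpha)$, over all actions of $G$ on $D$, is $2$.
\item[(b)] A compact $p$-adic Lie group acts on $D$ with $\dR(\alpha)<\infty$ if and only if it is torsion-free.
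\item[(c)] A compact abelian group acts on $D$ with $\dR(\alpha)<\infty$ if and only if it is isomorphic to $\prod_p\Zb_p^{n_p}$, with $\sup_pn_p<\infty$.
\end{enumerate}
\end{Cor}
\begin{proof}
Part (a) follows from Theorem \ref{m2} and Lemma \ref{two}. A profinite group with $\cd(G)<\infty$ is torsion-free. A torsion-free compact $p$-adic Lie group is pro-$p$, and its cohomological dimension equals its dimension \cite{Laz,SerTop}. This gives (b). A torsion-free abelian pro-$p$ group is a product of copies of $\Zb_p$, and its cohomological dimension is the number of factors. This gives (c).
\end{proof}

We close with an application to the $X$-Rokhlin property of \cite{HP}. For a compact free $G$-space $X$, an action on $A$ has this property if there are unital completely positive maps $C(X)\to A$ that are approximately multiplicative, approximately central, and approximately equivariant, uniformly over $G$. For compact Lie groups, having this property for some $X$ is equivalent to $\dR(\alpha)<\infty$ \cite[\S4]{Gar}. Question 5.2 of \cite{Gar} asks if the same is true for all compact groups.

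\begin{Cor}\label{xrok}
The group $G=\Zb_p^{\mathbb N}$ has an action on $\JS$ with the $X$-Rokhlin property, for a compact free $G$-space $X$. However, every action $\alpha$ of $G$ on $\JS$ has $\dR(\alpha)=\infty$.
\end{Cor}
\begin{proof}
The second statement is a case of Corollary \ref{ex}(c). For the first, let $X_0=E_2\Zb_p$, and let $\alpha_0$ be an action of $\Zb_p$ on $\JS$ with $\dR(\alpha_0)=2$. By the Choi--Effros theorem, the map $\psi$ of Lemma \ref{join} has a unital completely positive lift to $\ell^\infty_{\alpha_0}(\JS)$. Its components $\psi_k\colon C(X_0)\to\JS$ show that $\alpha_0$ has the $X_0$-Rokhlin property.

Let $G$ act factor by factor on $\JS^{\otimes\infty}\cong\JS$ and on $X=X_0^{\mathbb N}$. The action on $X$ is free. Fixing all but the first $n$ coordinates gives a map $C(X)\to C(X_0^n)$, which we compose with $\psi_k^{\otimes n}$. Taking $n$ large, and then $k$ large, gives the required approximations.
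\end{proof}

\end{document}
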